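# Successive Interference Cancellation with Cooperating Receivers: A Sharp Doubly Logarithmic Law and How to Beat It

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the throughput of successive interference cancellation (SIC) in a $d$-dimensional Poisson network whose receive antennas cooperate in clusters of mean size $M$. The users are dense and share a common low rate, and the path loss exponent is $\alpha$. To first order, joint decoding delivers $(\alpha/d-1)\log M$ nats per antenna, and no code does better. SIC delivers only $(\alpha/d-1)\log\log M$, even with optimal combining and the best decoding order.

The cause is metastability. Cancellation spreads as a wave, but only from a seed whose volume is exponential in the load, and a Poisson deployment supplies seeds of volume about $\log M$. One formula gives the value of three remedies: rate splitting, group decoding and guard zones. In particular, silencing a vanishing fraction of the users lets equal-rate, one-at-a-time SIC achieve the capacity to first order.

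## I. Introduction

SIC is the simplest way to receive several users with single-user decoders. It needs unequal received powers, and without power control these must come from the geometry. For one receiver in a Poisson field of equal-rate users, Zhang and Haenggi [1] found SIC most useful at low rates. For uniformly distributed users, they bounded its aggregate throughput in that limit by
$$\gamma\triangleq\frac1\beta-1,\qquad \beta\triangleq\frac d\alpha,$$
and conjectured that the bound is tight.

Cloud and cell-free architectures try to go further by pooling many distributed antennas. A user canceled at one antenna is then canceled at all of them, and each success helps its neighbors. This paper determines how much of the gain of cooperation such a cascade can collect. The same constant $\gamma$ governs the answer, but SIC falls exponentially short of optimal decoding.

### A. Successive Decoding and Related Work

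Stochastic-geometry studies of SIC have concentrated on a single receiver. They use guard-zone approximations [2], the ordered received powers [1], [3], and factorial moment measures and the Poisson–Dirichlet process [4], [5]. Spatially regulated networks are treated in [6]. Baccelli, El Gamal and Tse [7] characterized the optimal decoder for Gaussian point-to-point codes, also without receiver cooperation.

With many antennas, SIC with minimum mean-square error (MMSE) combining attains the sum capacity of a multiple access channel if each user is assigned its own rate [8]. Rate splitting is the classical way to reach other rate vectors [9], [10]. These results do not say what happens when users share one rate, as in [1] and in grant-free access.

Lozano, Heath and Andrews [11] showed that out-of-cluster interference, which they model as Gaussian noise, limits the gain of cooperation. The exponent $\alpha/2-1$ appears in the analysis of cooperative linear receivers in [12]. Cancellation across base stations was studied in a collision model in [13]. We know of no earlier result that identifies the growth of the SIC throughput with the cluster size.

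Three ideas come from elsewhere.

- Growth from rare seeds is the mechanism of bootstrap percolation [14], [15]. Our upper bound adapts the argument of Aizenman and Lebowitz [14] that growth must pass through an intermediate scale.
- A seed that launches a decoding wave is the mechanism of spatial coupling [16]–[18]. There the coupling is designed into the code. Here path loss provides it.
- Our converse for arbitrary codes is related to aligned image sets [19] and uses a kernel of the type found in projection theorems [20].

### B. Contributions and Organization

Suppose users may split their messages into $K$ layers. Suppose also that the receiver may jointly decode as many users as occupy a volume $V$, or that a region of volume $V$ may be silenced. Theorem 1 shows that the throughput per antenna is asymptotic to
$$\gamma\,\min\big\{K\log\max\{V,\log M\},\ \log M\big\}.$$
The main consequences are as follows.

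- Plain SIC achieves $\gamma\log\log M$, while the capacity is $\gamma\log M$.
- The $\log\log M$ gain is due entirely to the randomness of the deployment. With antennas on a lattice, the SIC throughput per antenna stays bounded.
- Each additional layer adds $\gamma\log\log M$. Decoding groups of volume $M^\theta$ recovers exactly the fraction $\theta$ of the capacity.
- A guard zone covering a vanishing fraction of each cluster closes the whole first-order gap.

These results concern the low-rate regime, in which the user density grows with $M$. For plain SIC, polylogarithmic growth suffices.

Section II gives the model, and Section III analyzes a decoding front. Section IV states the bounds, Section V combines them, and Section VI concludes. The longer proofs are in the appendices.

## II. System Model and Metrics

### A. The Clustered Poisson Network

Users and receive antennas form independent Poisson point processes $\Phi$ and $\Psi$ on $\mathbb R^d$, with densities $\lambda$ and $1$. The path loss is $\ell(x)=\min\{1,\|x\|^{-\alpha}\}$ with $\alpha>d$. At time $t$, antenna $z$ receives
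$$Y_z(t)=\sum_{x\in\Phi}\sqrt{\ell(x-z)}\,g_{zx}(t)X_x(t)+Z_z(t).$$
The fading coefficients $g_{zx}(t)$ and the noise samples $Z_z(t)$ are iid $\mathcal{CN}(0,1)$. Positions are fixed during a codeword. The receivers know the positions and the fading, and the users do not know the fading. Each user has average power at most $P$.

Space is tiled by cubes of integer side $L$ and volume $M=L^d$. The antennas of a cube form a cluster and process their signals jointly. Different clusters do not communicate. We study the cube $Q=[0,L)^d$ and write $h_x=(\sqrt{\ell(x-z)}\,g_{zx})_{z\in\Psi\cap Q}$.

Logarithms are natural. Constants $c,C$ depend only on $d$, $\alpha$ and their subscripts. Limits are taken as $M\to\infty$. All parameters may depend on $M$, subject to
$$\lambda\ge(\log M)^3,\qquad M^{\gamma}\le\lambda P\le e^{M}.\tag{1}$$
The lower bound on $\lambda P$ makes the network interference-limited.

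### B. SIC Model and Metrics

Every active user superposes $K$ independent Gaussian codewords. Layer $k$ has power $P_k$ and rate $r_k$, the same for all users, with $\sum_kP_k\le P$. A pair $(x,k)$ is a *stream*, and $r(T)$ is the total rate of a set $T$ of streams. For disjoint sets of streams $U$ and $T$, with $T$ finite, let
$$\Sigma_U=I+\sum_{(x,k)\in U}P_kh_xh_x^*,\qquad F(T\mid U)=\mathbb E\log\det\Sigma_{U\cup T}-\mathbb E\log\det\Sigma_U,$$
where the expectations are over the fading. Thus $F(T\mid U)$ is the mutual information of $T$ when $U$ acts as noise. It increases with $T$, decreases with $U$, and obeys the chain rule
$$F(T\cup T'\mid U)=F(T\mid U\cup T')+F(T'\mid U).$$

**Definition 1 (Decoding condition).** Let $U$ be the set of undecoded streams. A finite group $G\subset U$ is *decodable* if $r(T)<F(T\mid U\setminus G)$ for every nonempty $T\subset G$. A decoded group is canceled perfectly.

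This is the capacity region of the fading multiple access channel formed by $G$ [21]. For a single stream, it is the condition for decoding after MMSE combining.

**Definition 2 ($(K,V)$-scheme).** Let $0\le V\le M$. A $(K,V)$-scheme has at most $K$ layers. It may silence the users in a *guard zone*, which is a ball of volume at most $V$ at the center of each cube. The receiver decodes any finite sequence of decodable groups, each with at most $\max\{1,\lambda V\}$ streams. The sequence may depend on all positions and may include users outside $Q$.

Let $D_Q$ be the set of decoded streams of users in $Q$. The throughput per antenna is
$$R(K,V)=\sup\frac1M\,\mathbb E\,r(D_Q),$$
with the supremum over all $(K,V)$-schemes. Plain SIC with the best common rate and the best order achieves $R(1,0)$. We write
$$W\triangleq\max\{V,\log M\}.$$

As a benchmark, let every user choose an arbitrary code, with knowledge of all positions and of a shared random seed. Given the seed, users encode independently. Each cluster must decode a position-dependent set of its own users' messages with vanishing error probability. The *capacity* $C(M)$ is the supremum of the expected decoded rate per unit volume, taken as an upper limit over growing cubes. Clearly $R(K,V)\le C(M)$.

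## III. The Decoding Front

We begin with one necessary and one sufficient condition for decoding.

**Lemma 1.** If $D$ has been decoded and $U$ remains, then $r(T)\le F(T\mid U)$ for all $T\subset D$.

*Proof.* Let $T_j$ be the part of $T$ decoded in step $j$, and let $U_j$ be the undecoded set after that step. Since $U\cup\bigcup_{i>j}T_i\subset U_j$, the chain rule gives $F(T\mid U)\ge\sum_jF(T_j\mid U_j)\ge r(T)$. ∎

**Lemma 2.** Let $(x,k)\notin U$, and suppose the streams of user $x$ in $U$ have total power at most $P_k$. Put
$$I_z=1+\sum_{(x',j)\in U,\ x'\ne x}P_j\,\ell(x'-z).$$
If $0\le\sigma\le\sum_{z\in\Psi\cap Q}P_k\ell(x-z)/I_z$, then $F((x,k)\mid U)\ge\sigma-3\sigma^2$.

At low rates, then, the signal-to-interference ratios of the antennas add. The proof is in App. A.

An *$a$-cell* is a cube of the grid $a\mathbb Z^d$, and a *unit cell* has $a=1$. Let $3Q$ be the cube concentric with $Q$ and of side $3L$. Let $\eta=(\log M)^{-1/2}$. We use two properties of the users.

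- **(G1)** Every unit cell of $3Q$ holds between $(1-\eta)\lambda$ and $(1+\eta)\lambda$ users.
- **(G2)** $\sum_{x\in\Phi\setminus3Q}\operatorname{dist}(x,Q)^{-\alpha}\le C\lambda L^{d-\alpha}$.

By (1) and the Chernoff bound, (G1) fails with probability smaller than any power of $1/M$. By Chebyshev's inequality, (G2) holds with probability $1-o(1)$. Together they give
$$\sum_{x\in\Phi:\ \|x-z\|\ge u}\ell(x-z)\le C\lambda(1+u)^{d-\alpha},\qquad z\in Q,\quad 0\le u\le L.\tag{2}$$

The next lemma evaluates the sum in Lemma 2 on the boundary of a ball whose users have been canceled.

**Lemma 3 (Front).** Given $\varepsilon>0$ and $C_0>0$, there is $\delta>0$ such that the following holds for large $M$ under (G1) and (G2). Let $B\subset Q$ be an open ball of radius $u$, let $x\in\partial B$, and let $a\ge1$. If every $a$-cell inside $B$ holds at least $(1-\delta)a^d$ antennas, then
$$\sum_{z\in\Psi\cap B}\frac{\ell(x-z)}{\sum_{x'\in\Phi\setminus B}\ell(x'-z)+C_0\lambda u^{d-\alpha}}\ \ge\ (1-\varepsilon)\,\frac{\alpha-d}{\lambda}\,\log\frac{\delta^2u}{a}.$$

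The proof is in App. A. An antenna at depth $t$ behind the front sees interference of order $\lambda t^{d-\alpha}$. The antennas at depths between $t$ and $t+dt$ together contribute $(\alpha-d)\,dt/(\lambda t)$, so every octave of depth is equally useful. A cleared region of volume $v$ can therefore advance against a load $\lambda r$ of about $\gamma\log v$.

## IV. Bounds on the Throughput of Successive Decoding

### A. The Lower Bound

**Proposition 1.** Suppose $K=o(\log M/\log\log M)$ and $K\log W\le(1-\varepsilon_0)\log M$ for a fixed $\varepsilon_0>0$. Then
$$R(K,V)\ge(1-o(1))\,\gamma K\log W.$$
This can be achieved with a guard zone and single-stream decoding. It can also be achieved with group decoding and no guard zone.

By Lemma 3, it suffices to clear one ball of volume close to $W$ in each layer. A guard zone provides such a ball, and so does one group decoding step. If neither is available, the cluster still contains a clump of $(\log M)^{1-o(1)}$ antennas, which clears a ball of comparable volume. The proof is in App. B.

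### B. The Upper Bound

The obstacle to SIC is that, at high loads, no reachable state has one box mostly decoded while every box retains a fixed share of undecoded users.

**Lemma 4 (Barrier).** Fix $\varepsilon<1/10$ with $1/\varepsilon$ a positive integer. Split $Q$ into *boxes* of side $\Lambda\ge\Lambda_0(\varepsilon)$, and each box into *subboxes* of side $\varepsilon\Lambda$. Assume (G1) and $\lambda\ge\Lambda^{\alpha-d}(\log M)^3$. Assume that each unit cell of $Q$ holds at most $\log M$ antennas, and each subbox at most $(1+\varepsilon)(\varepsilon\Lambda)^d$.

Suppose that, at some stage of decoding, every box has at least $\varepsilon\lambda\Lambda^d$ undecoded streams of layer $k$. Then, for large $M$, the decoded layer-$k$ streams of each box have total rate at most $\tau^*\Lambda^d$, where
$$\tau^*=(1+\varepsilon)(1+2\varepsilon)^d(\alpha-d)\log\Lambda+C_\varepsilon .$$

A decoder that moves in small steps cannot cross this barrier. The hypothesis on the antennas holds once $\Lambda^d$ is somewhat larger than $\log M$, which explains the double logarithm.

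**Proposition 2.** Suppose $\lambda\ge W^{1/\beta}(\log M)^3$ and $W\le M^{1-\varepsilon_0}$ for a fixed $\varepsilon_0>0$. Then, uniformly in $K$,
$$R(K,V)\le(1+o(1))\,\gamma K\log W.$$

Both statements are proved in App. C.

### C. A Bound for Arbitrary Codes

**Proposition 3.** $C(M)\le\gamma\log M+O(\log\log M)$.

This bound supplies the benchmark. It does not treat out-of-cluster interference as Gaussian noise, since with general codes part of that interference may be decodable. The proof, in App. D, compares what two neighboring clusters can learn about the same inputs.

## V. The Gain of SIC under Cooperation

**Theorem 1.** Assume (1), $\lambda\ge W^{1/\beta}(\log M)^3$ and $K=o(\log M/\log\log M)$. Then
$$\boxed{\,R(K,V)=(1+o(1))\Big(\frac\alpha d-1\Big)\min\big\{K\log\max\{V,\log M\},\ \log M\big\}.\,}$$
Guard zones alone, or group decoding alone, suffice to attain this value.

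*Proof.* Fix $\varepsilon_0>0$. If $W\le M^{1-\varepsilon_0}$, Props. 2 and 3 give the upper bound. Otherwise Prop. 3 gives it within a factor $1/(1-\varepsilon_0)$.

If $K\log W\le(1-\varepsilon_0)\log M$, Prop. 1 gives the lower bound. Otherwise, decrease $V$ until $K\log V=(1-\varepsilon_0)\log M$. The new $V$ exceeds $\log M$ by the assumption on $K$, and Prop. 1 applies to it. Finally, let $\varepsilon_0\to0$. ∎

**Corollary 1 (Exponential gap, and its removal).** Assume (1) and $\lambda\ge(\log M)^{3+1/\beta}$. Then
$$R(1,0)\sim\gamma\log\log M,\qquad R(1,M)\sim C(M)\sim\gamma\log M .$$
Single-layer, single-stream SIC also achieves $(1-o(1))\,C(M)$ with a guard zone of volume at most $M/\log M$.

*Proof.* The first claim is Theorem 1. For the others, combine Prop. 3 with Prop. 1 for $V=M^{1-\varepsilon_0}$, and let $\varepsilon_0\to0$. ∎

In a planar network with $\alpha=4$, a throughput of $\tau$ nats per antenna thus needs clusters of size $e^{(1+o(1))\tau}$ under joint decoding. Plain SIC needs size $\exp(e^{(1+o(1))\tau})$. The guard zone removes this penalty, and a user needs to know only whether it lies inside the zone.

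Rate splitting is much less efficient. By Prop. 2, single-stream SIC without a guard zone needs $\Omega(\log M/\log\log M)$ layers to reach a fixed fraction of the capacity.

**Corollary 2 (Regular deployments).** If the antennas are placed on $\mathbb Z^d$, then $R(K,0)=O(K)$ under the assumptions of Corollary 1.

The proof is at the end of App. C. Zhang and Haenggi [1] observed that SIC benefits when users cluster around a receiver. Corollary 2 shows a counterpart for antennas: without their random clumps, plain SIC gains at most a constant per antenna from cooperation.

Props. 1 and 2 remain valid for any iid fading with zero mean, unit variance and finite fourth moment. Only the constants in Lemma 2 and in (5) below change. Rayleigh fading is needed only for Prop. 3.

## VI. Conclusions

For dense equal-rate users, the gain of successive decoding under cooperation is set by the largest region that can be cleared at the start. A region of volume $v$ supports a load of $\gamma\log v$. Chance provides $v\approx\log M$, while group decoding or a guard zone can provide nearly $v=M$, which achieves the capacity to first order.

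The results are asymptotic and assume perfect cancellation. The case of a fixed user density remains open. Our upper bound for SIC concerns hard decisions on Gaussian codewords and does not cover soft iterative receivers with specially designed codes.

## Appendix A: Proofs of Lemmas 2 and 3

*Proof of Lemma 2.* For $A'\succeq0$, the map $A\mapsto\log\det(A+A')-\log\det A$ is convex on positive definite matrices [22]. Apply Jensen's inequality to the fading of the users other than $x$. This replaces their contribution to $\Sigma_U$, together with the noise, by $\operatorname{diag}(I_z)$.

Let $v=P_k\sum_z\ell(x-z)|g_{zx}|^2/I_z$. Let $qP_k$, with $q\le1$, be the power of the streams of $x$ in $U$. Then
$$F((x,k)\mid U)\ge\mathbb E\log\frac{1+(1+q)v}{1+qv}\ge\mathbb E\log\frac{1+2v}{1+v}.$$
The last function of $v$ is increasing and is at least $v-\frac32v^2$. Scale $v$ down to have mean $\sigma$. Then $\mathbb Ev^2\le2\sigma^2$, and the claim follows. ∎

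*Proof of Lemma 3.* We may assume $\delta^2u>a$. Place $x$ at the origin, and let $e$ be the inner unit normal of $B$. Write points as $te+v$ with $v\perp e$, and let
$$c_1=\int_{e^\perp}\|e+v\|^{-\alpha}dv,\qquad c_0=\frac{c_1}{\alpha-d}.$$
For $d=1$, take $c_1=1$. Integrating over slices gives
$$\int_{y\cdot e\le0}\|y-(te+v)\|^{-\alpha}dy=c_0t^{d-\alpha},\qquad t>0.$$
Choose $A$ so that the region $\|v\|\le A$ contributes at least $(1-\varepsilon/2)c_1$ to the integral defining $c_1$. Define the truncated cone
$$\mathcal C=\{te+v:\ \|v\|\le At,\ a/\delta\le t\le\delta u\}.$$

Take $z_0=te+v\in\mathcal C$ and an antenna $z$ in the $a$-cell of $z_0$. Rescale space by $1/t$. The cells now have diameter at most $\delta\sqrt d$. The ball $B$ has radius at least $1/\delta$ and is tangent to $e^\perp$ at the origin. The point $z_0$ lies in the fixed compact disc $\{e+v:\|v\|\le A\}$. In particular, for small $\delta$ the cell of $z_0$ lies in $B$.

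The rescaled unit cells that meet $B^c$ lie outside the ball with center $e/\delta$ and radius $1/\delta-\delta\sqrt d$. As $\delta\to0$, the complement of that ball converges to the half-space $\{y\cdot e\le0\}$, and it stays at distance at least $1/2$ from the disc. By (G1) and dominated convergence,
$$\sum_{x'\in(\Phi\cap3Q)\setminus B}\ell(x'-z)\le(1+\eta)(1+o_\delta(1))\,\lambda c_0t^{d-\alpha},$$
where $o_\delta(1)\to0$ uniformly as $\delta\to0$. By (G2), the rest of the denominator is at most $(C+C_0)\lambda u^{d-\alpha}\le(C+C_0)\delta^{\alpha-d}\lambda t^{d-\alpha}$. Also $\ell(x-z)\ge(1-o_\delta(1))\|z_0\|^{-\alpha}$.

These estimates hold for every $z_0\in\mathcal C$ in the cell of $z$, and each such cell holds at least $(1-\delta)a^d$ antennas. The sum in the lemma is therefore at least
$$\frac{1-o_\delta(1)}{(1+\eta)\lambda c_0}\int_{\mathcal C}\|z_0\|^{-\alpha}t^{\alpha-d}\,dz_0\ \ge\ \frac{(1-o_\delta(1))(1-\varepsilon/2)(\alpha-d)}{(1+\eta)\lambda}\int_{a/\delta}^{\delta u}\frac{dt}t .$$
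Take $\delta$ small and $M$ large. ∎

## Appendix B: Proof of Proposition 1

Fix $\varepsilon\in(0,1/10)$, and set
$$w=W^{(1-\varepsilon)/d},\quad a_1=\lceil(\log W)^{2/d}\rceil,\quad a_2=\lceil(\log M)^{2/d}\rceil,\quad \rho=a_2W^{1/d},\quad \Delta=\frac{L}{(\log L)^3}.$$
With $\Gamma=\rho^{\alpha-d}$, choose
$$P_k=\tfrac12P\,\Gamma^{1-k},\qquad r_k=r=(1-5\varepsilon)\frac{\gamma\log W}{\lambda}.$$
By (1), $r\to0$. The hypotheses give $K\log\rho\le(1-\varepsilon_0+o(1))\log L$. Hence $\rho^K\le\Delta$ for large $M$, and $K\Delta=o(L)$.

Let $Q_j$ consist of the points of $Q$ at distance at least $j\Delta$ from $Q^c$. The receiver works in stages. In stage $k$ it possibly decodes one group. It then decodes single layer-$k$ streams in $Q$ until none is decodable.

We show by induction that, with probability $1-o(1)$, stage $k$ leaves no layer-$k$ stream in $Q_{2k}$, for every $k\le K$. Assume (G1) and (G2) throughout. Call a ball *clear* if it contains no undecoded layer-$k$ stream.

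**Step 1: Streams on a front are decodable.** Consider stage $k$ and an antenna $z\in Q_{2k-1}$. Three contributions to $I_z$ do not come from layer $k$.

- Later layers contribute at most $C\lambda P_k/\Gamma$, by (2).
- Earlier layers survive only outside $Q_{2k-2}$. They contribute at most $C\lambda P\Delta^{d-\alpha}\le C\lambda P\Gamma^{-K}\le2C\lambda P_k/\Gamma$.
- The noise is $1\le\lambda P\Gamma^{-K}\le2\lambda P_k/\Gamma$, by (1).

So for a clear ball $B$ and a suitable constant $C_0$,
$$I_z\le P_k\Big(\sum_{x'\in\Phi\setminus B}\ell(x'-z)+C_0\lambda\rho^{d-\alpha}\Big).\tag{3}$$
The closure of $Q_{2k-1}$ contains no undecoded earlier layers, and the later layers of a user have total power at most $P_k$. Hence Lemma 2 applies to the users there.

Take $\delta$ from Lemma 3, and call an $a$-cell *full* if it holds at least $(1-\delta)a^d$ antennas. Call an open ball $B\subset Q_{2k-1}$ *admissible* in either of two cases:

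- its radius is in $[w,\rho]$ and all its $a_1$-cells are full;
- its radius is $\rho$ and all its $a_2$-cells are full.

For $x$ on the boundary of a clear admissible ball, (3) and Lemma 3 bound the sum in Lemma 2 below by
$$(1-\varepsilon)(1-\varepsilon-o(1))\frac{\gamma\log W}{\lambda}\ge(1+2\varepsilon)r.$$
Since $r\to0$, Lemma 2 gives
$$F((x,k)\mid U)>(1+\varepsilon)r,\tag{4}$$
where $U$ is the set of the other undecoded streams. By monotonicity, or by the same calculation, (4) also holds for any set $U$ of currently undecoded streams that has no layer-$k$ stream in the ball.

We use the following *sweeping principle*. Consider a continuous family of open balls in $Q$. Suppose the first is clear, and every layer-$k$ stream on the boundary of a clear member is decodable. Then all members are clear at the end of the stage. Otherwise, at the first contact with a surviving stream, that stream would lie on the boundary of a clear ball and could still be decoded.

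**Step 2: The antennas.** By the Chernoff bound, all $a_2$-cells of $Q$ are full with probability at least $1-Me^{-\delta^2(\log M)^2/2}$.

A *block* is a cube of side $4\rho$ inside $Q_{2K}$. It is *good* if all its $a_1$-cells are full. Since $\rho^d\le CW^3$, a block fails to be good with probability at most $CW^3e^{-\delta^2(\log W)^2/2}=o(1)$.

If $V\ge\log M$, let $y$ be the center of $Q$. The block centered at $y$ is good with probability $1-o(1)$.

If $V<\log M$, then $W=\log M$. Choose $M^{1-o(1)}$ disjoint blocks, each centered at the center of a unit cell. Put $m=\lceil w^d(\log W)^2\rceil$, so that $m\log m=o(\log M)$. A central cell holds at least $m$ antennas with probability at least $e^{-1}/m!=M^{-o(1)}$. Conditioning on this event only adds antennas, so the block is then still good with probability $1-o(1)$. The blocks are independent. With probability $1-o(1)$, some block therefore has both properties. Let $y$ be its center.

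**Step 3: Clearing $B(y,w)$.** There are three cases.

*Clump ($V<\log M$).* Suppose $B(y,u)$ is clear, with $0\le u\le w$, and let $x$ be on its boundary. By (2) and (3), each of the $m$ central antennas has $I_z\le C\lambda P_k(1+u)^{d-\alpha}$. It also has $\ell(x-z)\ge c(1+u)^{-\alpha}$. The sum in Lemma 2 is thus at least
$$\frac{cm}{\lambda(1+w)^d}\ge\frac{c'(\log W)^2}{\lambda}>2r.$$
So $(x,k)$ is decodable. Sweeping from radius $0$ to radius $w$ clears $B(y,w)$.

*Guard zone ($V\ge\log M$).* Silence $B(y,w)$, whose volume is $o(V)$.

*Group ($V\ge\log M$).* Let $B_1=B(y,W^{(1-\varepsilon/2)/d})$, and let $G$ be its layer-$k$ streams. By (G1), $|G|\le\lambda V$. We check that $G$ is decodable at the start of the stage. Let $U_0$ be the undecoded streams outside $G$, and let $T\subset G$ be nonempty.

The number of disjoint balls of radius $w$ that fit in $B_1$ tends to infinity. One such ball $B_0$ therefore contains at most $\varepsilon|T|/4$ streams of $T$. The balls $(1-s)B_0+sB_1$, for $0\le s\le1$, are nested and admissible. Order the streams of $T$ outside $B_0$ by the time at which these balls reach them. The chain rule and (4) give
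$$F(T\mid U_0)\ge\sum_{(x,k)\in T,\ x\notin B_0}F\big((x,k)\mid U_0\cup\{\text{streams later in this order}\}\big)\ge(1+\varepsilon)(1-\varepsilon/4)\,r|T|>r|T|.$$
Hence $G$ is decodable, and decoding it clears $B(y,w)$.

**Step 4: Propagation.** Grow $B(y,u)$ from $u=w$ to $u=\rho$ inside the good block. Then translate the ball of radius $\rho$ within $Q_{2k-1}$. All these balls are admissible, so they are clear at the end of the stage. Since $\rho\le\Delta$, they cover $Q_{2k}$. This completes the induction.

All $K$ layers of the active users in $Q_{2K}$ are now decoded. By (G1), there are $(1-o(1))\lambda M$ such users. Hence $R(K,V)\ge(1-5\varepsilon-o(1))\gamma K\log W$. Let $\varepsilon\to0$. ∎

## Appendix C: Proofs of Lemma 4, Proposition 2 and Corollary 2

*Proof of Lemma 4.* Let $T$ be the set of users in a box $B$ whose layer $k$ is decoded. Let $U'$ be the set of active users in $Q$ whose layer $k$ is undecoded. These sets are disjoint, so the matrices
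$$A=\sum_{x\in U'}h_xh_x^*,\qquad A_T=\sum_{x\in T}h_xh_x^*$$
are independent. Apply Lemma 1 and drop all other interference:
$$r_k|T|\le\mathbb E\big[\log\det(I+P_kA+P_kA_T)-\log\det(I+P_kA)\big].$$

We first bound $A$ below. Put $G_x=\mathbb E h_xh_x^*=\operatorname{diag}(\ell(x-z))_z$. Every antenna shares its box with at least $\varepsilon\lambda\Lambda^d$ users of $U'$. Hence
$$\sum_{x\in U'}G_x\succeq I_0\,I,\qquad I_0=\varepsilon d^{-\alpha/2}\lambda\Lambda^{d-\alpha}.$$
The bound on antennas per unit cell gives $\operatorname{tr}G_x\le S\triangleq C\log M$. Therefore
$$\mathbb E(h_xh_x^*)^2=(\operatorname{tr}G_x)G_x+G_x^2\preceq2SG_x.\tag{5}$$
Take $\theta=1/(2S)$. Since $e^{-u}\le1-u+u^2/2$ for $u\ge0$, we get $\mathbb Ee^{-\theta h_xh_x^*}\preceq I-\theta G_x/2$. Operator monotonicity of the logarithm then gives $\log\mathbb Ee^{-\theta h_xh_x^*}\preceq-\theta G_x/2$.

Tropp's bound [23, Thm. 3.6] states that, for independent Hermitian matrices $A_i$ and $\theta>0$,
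$$\mathbb P\Big(\operatorname{eig}_{\min}\sum_iA_i\le t\Big)\le e^{\theta t}\operatorname{tr}\exp\Big(\sum_i\log\mathbb Ee^{-\theta A_i}\Big).$$
There are at most $2M$ antennas, so
$$\mathbb P(\operatorname{eig}_{\min}A\le I_0/4)\le2Me^{-I_0/(8S)}\le2Me^{-c_\varepsilon(\log M)^2}.$$
On this exceptional event, the difference of log-determinants is at most $\log\det(I+PA_T)$. That quantity is independent of the event and has mean $O(M^2)$ by (1), so the event contributes $o(1)$.

Off the exceptional event, the difference is at most $\log\det(I+4A_T/I_0)$. By Hadamard's and Jensen's inequalities,
$$r_k|T|\le o(1)+\sum_{z\in\Psi\cap Q}\log\Big(1+\frac4{I_0}\sum_{x\in T}\ell(x-z)\Big).$$
By (G1), the inner sum is at most $C\lambda$. It is also at most $2\lambda\Lambda^d\operatorname{dist}(z,B)^{-\alpha}$.

At most $(1+\varepsilon)(1+2\varepsilon)^d\Lambda^d$ antennas lie in $B$ or in subboxes touching it. Each contributes at most $(\alpha-d)\log\Lambda+C_\varepsilon$.

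Every other antenna is at distance at least $\varepsilon\Lambda$ from $B$, and contributes at most $C_\varepsilon(\Lambda/\operatorname{dist}(z,B))^\alpha$. Summing over subboxes and using $\alpha>d$, these terms total at most $C_\varepsilon\Lambda^d$. ∎

*Proof of Proposition 2.* Fix $\varepsilon<\min\{1/10,\beta,\varepsilon_0\}$ with $1/\varepsilon$ an integer. Choose $\Lambda$ with $L/\Lambda$ an integer and $W^{1+\varepsilon}\le\Lambda^d\le2^dW^{1+\varepsilon}$. Since $(1+\varepsilon)\gamma<1/\beta$, we have $\lambda\ge\Lambda^{\alpha-d}(\log M)^3$ for large $M$.

We also have $\Lambda^d\ge(\log M)^{1+\varepsilon}$. By the Chernoff bound, the hypotheses of Lemma 4 on the positions fail with probability smaller than any power of $1/M$. By Lemma 1, always
$$r(D_Q)\le|\Psi\cap Q|\,\log(1+P|\Phi\cap Q|).$$
The right side has second moment $O(M^4)$. By the Cauchy–Schwarz inequality, the failure event contributes $o(1)$ to the throughput.

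Now assume those hypotheses. Each box has between $(1-\varepsilon)\lambda\Lambda^d$ and $(1+\varepsilon)\lambda\Lambda^d$ users. For large $M$, the guard zone removes at most $\varepsilon\lambda\Lambda^d$ users, and one decoding step removes at most $\varepsilon\lambda\Lambda^d$ streams. Fix a layer $k$.

If $\lambda r_k\le\tau^*/(1-5\varepsilon)$, this layer contributes at most $(1+\varepsilon)\tau^*M/(1-5\varepsilon)$, even if it is decoded completely.

Otherwise, we claim that every box always retains at least $3\varepsilon\lambda\Lambda^d$ undecoded streams of layer $k$. This is true initially. If it is true before a step, then at least $2\varepsilon\lambda\Lambda^d$ remain after the step, and Lemma 4 applies. The number decoded in each box is then at most $\tau^*\Lambda^d/r_k\le(1-5\varepsilon)\lambda\Lambda^d$. Each box had at least $(1-2\varepsilon)\lambda\Lambda^d$ active users, so the claim persists. Lemma 4 therefore also applies to the final state, and the layer contributes at most $\tau^*M$.

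Summing over the layers gives
$$R(K,V)\le\frac{1+\varepsilon}{1-5\varepsilon}\,K\tau^*+o(1).\tag{6}$$
Finally, $\tau^*=(1+O(\varepsilon)+o(1))\gamma\log W$. Let $\varepsilon\to0$. ∎

*Proof of Corollary 2.* Fix $\varepsilon$. For lattice antennas, the conditions of Lemma 4 on antenna counts hold as soon as $\Lambda$ exceeds a constant. Choose such a bounded $\Lambda$ with $L/\Lambda$ an integer. The proof of (6) applies with $V=0$, and $\tau^*$ is now bounded. ∎

## Appendix D: Proof of Proposition 3

Let $X=(X(1),\dots,X(n))$ be the inputs of finitely many users. Given positive weights $\kappa_x$, write $\|\xi\|_\kappa^2=\sum_x\kappa_x|\xi_x|^2$, and assume $\sum_t\mathbb E\|X(t)\|_\kappa^2\le np$. For an integer $s\ge1$ and an independent copy $X'$ of $X$, define
$$\Theta=-\mathbb E\log\mathbb E\Big[\prod_{t=1}^n\big(1+\|X(t)-X'(t)\|_\kappa^2\big)^{-s}\,\Big|\,X\Big].$$
By Jensen's inequality, $0\le\Theta\le ns\log(1+2p)$.

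**Lemma 5.** Let $Y(t)=H(t)X(t)+Z(t)\in\mathbb C^s$, with unit Gaussian noise. Let the entries $H_{zx}(t)\sim\mathcal{CN}(0,v_{zx})$ be independent of each other, of $X$ and of $Z$.

(a) If $v_{zx}\ge\kappa_x$ for all $z,x$, then $I(X;Y\mid H)\ge\Theta-ns$.

(b) If $\sum_zv_{zx}\le bs\kappa_x$ for all $x$, with $b\ge2$, then
$$I(X;Y\mid H)\le\Theta+n\big[(s+1)\log b+\log(s+1)+1+\log(1+\log(1+2p))\big].$$

*Proof.* Put $\xi=X-X'$. We have $I(X;Y\mid H)=h(Y\mid H)-ns\log(\pi e)$.

(a) The conditional output density gives
$$h(Y\mid H)=ns\log\pi-\mathbb E\log\mathbb E_{X'}e^{-\|Z+H\xi\|^2}.$$
Move the expectation over $(H,Z)$ inside the logarithm by Jensen's inequality. Each antenna and time then gives the factor
$$\Big(2+\sum_xv_{zx}|\xi_x(t)|^2\Big)^{-1}\le(1+\|\xi(t)\|_\kappa^2)^{-1}.$$
Thus $h(Y\mid H)\ge ns\log\pi+\Theta$.

(b) Let $\nu=1/(1+\log(1+2p))$. Consider the probability density $f(y)=N^{-1}(1+\|y\|^2/s)^{-s-\nu}$ on $\mathbb C^s$. In terms of the gamma function,
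$$N=(\pi s)^s\frac{\Gamma(\nu)}{\Gamma(s+\nu)}\le(\pi e)^s\,\frac{s+1}{\nu}.$$
Here we used $\Gamma(\nu)\le1/\nu$ and $\Gamma(s+\nu)\ge s!/(s+1)\ge(s/e)^s/(s+1)$.

The mixture $q(y\mid H)=\mathbb E_{X'}\prod_tf(y(t)-H(t)X'(t))$ is a density, so $h(Y\mid H)\le-\mathbb E\log q(Y\mid H)$. Given $X$, let $\mu_X$ be the law of $X'$ reweighted by $\prod_t(1+\|\xi(t)\|_\kappa^2)^{-s}$ and normalized. Define
$$\mathcal D=\mathbb E\,D(\mu_X\|P_X),\qquad \mathcal E=\mathbb E\,\mathbb E_{\mu_X}\sum_t\log(1+\|\xi(t)\|_\kappa^2).$$
By the definition of $\mu_X$, we have $\mathcal D+s\mathcal E=\Theta$. In particular, $\mathcal E\le n\log(1+2p)$, so $\nu\mathcal E\le n$.

Changing the law of $X'$ to $\mu_X$ and applying Jensen's inequality gives
$$h(Y\mid H)\le\mathcal D-\mathbb E\,\mathbb E_{\mu_X}\sum_t\log f(Z(t)+H(t)\xi(t)).$$
Under this coupling, $\xi$ is still independent of $(H,Z)$. Hence
$$\mathbb E\big[1+\|Z(t)+H(t)\xi(t)\|^2/s\ \big|\ \xi\big]\le2+b\|\xi(t)\|_\kappa^2\le b(1+\|\xi(t)\|_\kappa^2).$$
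One more use of Jensen's inequality yields
$$h(Y\mid H)\le\mathcal D+(s+\nu)\mathcal E+n\log N+n(s+1)\log b.$$
Since $\mathcal D+(s+\nu)\mathcal E\le\Theta+n$, part (b) follows. ∎

*Proof of Proposition 3.* Take $M$ clusters that form a cube of side $L^2$. Order them as $Q^1,\dots,Q^M$ so that consecutive cubes share a face. Fix all positions. Reveal the seed and all inputs from outside this large cube to the receivers.

Let $s$ be the maximum of $M$ and the largest antenna count of these clusters. Let $\bar m\ge1$ be the maximum of $1$ and the largest count of their unit cells. Add antennas, spread evenly, so that each cluster has exactly $s$. This can only help the receivers, and each unit cell then holds at most $2\bar m$ antennas.

Put $\kappa^j_x=\inf_{z\in Q^j}\ell(x-z)$ and $\kappa^0=\kappa^1$. We claim that
$$\sum_{z\text{ an antenna of }Q^j}\ell(x-z)\le bs\,\kappa_x^{j-1},\qquad b=C\bar mL^{\alpha-d}.\tag{7}$$
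If $\operatorname{dist}(x,Q^j)\le L$, the left side is at most $C\bar m$, while $\kappa^{j-1}_x\ge cL^{-\alpha}$ and $s\ge L^d$. Otherwise, each term is at most $C\kappa_x^{j-1}$. This proves (7).

Let $X^j$, $Y^j$ and $R_j$ be the inputs, outputs and decoded rate of cluster $j$. Condition throughout on the fading and the revealed information. Fano's inequality and independence of the inputs give
$$nR_j-o(n)\le I(X^j;Y^j\mid X^{<j})=I(X^{\ge j};Y^j\mid X^{<j})-I(X^{>j};Y^j\mid X^{\le j}).$$

Let $\Theta_j$ be the quantity $\Theta$ for $X^{>j}$ with weights $\kappa^j$, averaged over the seed, so that $\Theta_M=0$. Put $p_j=P\sum_{x\in\Phi}\kappa_x^j$. By (7), Lemma 5(b) bounds the first mutual information above in terms of $\Theta_{j-1}$. Lemma 5(a) bounds the second below by $\Theta_j-ns$. The power constraint may be averaged over the seed, because the bounds are concave in $p$.

Summing over $j$ makes the $\Theta_j$ telescope. Letting $n\to\infty$,
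$$\sum_{j=1}^MR_j\le s\log(1+2p_0)+\sum_{j=1}^M\big[(s+1)\log b+s+\log(s+1)+1+\log(1+\log(1+2p_{j-1}))\big].$$

Now average over the positions. The $p_j$ are independent of $(s,\bar m)$, and $\mathbb Ep_j\le C\lambda P$. By (1), $\mathbb E\log(1+2p_j)\le M+C$. Poisson tail bounds give
$$\mathbb Es=M+O(\sqrt{M\log M}),\qquad\mathbb Es^2=O(M^2),\qquad\mathbb E\bar m=O(\log M).$$
By the Cauchy–Schwarz and Jensen inequalities,
$$\mathbb E[(s+1)\log b]\le\gamma M\log M+O(M\log\log M).$$
All other terms total $O(M^2)$ in expectation. Divide by the volume $M^2$ of the large cube, and tile space by such cubes. ∎

## References

[1] X. Zhang and M. Haenggi, "The performance of successive interference cancellation in random wireless networks," *IEEE Trans. Inf. Theory*, vol. 60, 2014. arXiv:1402.1557.

[2] S. Weber, J. G. Andrews, X. Yang, and G. de Veciana, "Transmission capacity of wireless ad hoc networks with successive interference cancellation," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

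[3] M. Wildemeersch, T. Q. S. Quek, M. Kountouris, A. Rabbachin, and C. H. Slump, "Successive interference cancellation in heterogeneous cellular networks," arXiv:1309.6788.

[4] B. Błaszczyszyn and H. P. Keeler, "Studying the SINR process of the typical user in Poisson networks by using its factorial moment measures," arXiv:1401.4005.

[5] H. P. Keeler and B. Błaszczyszyn, "SINR in wireless networks and the two-parameter Poisson-Dirichlet process," arXiv:1406.1957.

[6] K. Zagalo, J.-M. Gorce, and F. Baccelli, "Decoding delay guarantees of space regulated multiple access random wireless networks using successive interference cancellation," arXiv:2604.25868.

[7] F. Baccelli, A. El Gamal, and D. N. C. Tse, "Interference networks with point-to-point codes," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[8] M. K. Varanasi and T. Guess, "Optimum decision feedback multiuser equalization with successive decoding achieves the total capacity of the Gaussian multiple-access channel," *Proc. Asilomar Conf.*, 1997.

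[9] B. Rimoldi and R. Urbanke, "A rate-splitting approach to the Gaussian multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[10] J. Cao and E. M. Yeh, "Asymptotically optimal multiple-access communication via distributed rate splitting," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[11] A. Lozano, R. W. Heath Jr., and J. G. Andrews, "Fundamental limits of cooperation," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[12] S. Govindasamy and I. Bergel, "Uplink performance of multi-antenna cellular networks with co-operative base stations and user-centric clustering," arXiv:1704.07952.

[13] D. Jakovetić, D. Bajović, D. Vukobratović, and V. Crnojević, "Cooperative slotted Aloha for multi-base station systems," arXiv:1407.1109.

[14] M. Aizenman and J. L. Lebowitz, "Metastability effects in bootstrap percolation," *J. Phys. A*, vol. 21, 1988.

[15] A. E. Holroyd, "Sharp metastability threshold for two-dimensional bootstrap percolation," *Probab. Theory Relat. Fields*, vol. 125, 2003.

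[16] S. Kudekar, T. Richardson, and R. Urbanke, "Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[17] F. Krzakala, M. Mézard, F. Sausset, Y. F. Sun, and L. Zdeborová, "Statistical-physics-based reconstruction in compressed sensing," *Phys. Rev. X*, vol. 2, 2012.

[18] D. Truhachev and C. Schlegel, "Coupling data transmission for multiple-access communications," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[19] A. Gholami Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT," arXiv:1403.1541.

[20] K. J. Falconer and J. D. Howroyd, "Projection theorems for box and packing dimensions," *Math. Proc. Cambridge Philos. Soc.*, vol. 119, 1996.

[21] D. Tse and P. Viswanath, *Fundamentals of Wireless Communication*. Cambridge University Press, 2005.

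[22] S. N. Diggavi and T. M. Cover, "The worst additive noise under a covariance constraint," *IEEE Trans. Inf. Theory*, vol. 47, 2001.

[23] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, vol. 12, 2012.
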